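\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\Ss{\mathbb{S}}
\newcommand\e{\mathrm{e}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\Diff}{\mathrm{Diff}^1_\omega(\D)}
\newcommand{\tDiff}{\ti{\mathrm{Diff}}{}^1_\omega(\D)}
\newcommand{\Ang}{\mathrm{Ang}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\tCal}{\ti{\mathrm{Cal}}}
\newcommand{\tphi}{\ti\phi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}

\title{The Calabi invariant of the closed disk\\ by averaging the angle function}
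\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joly extended the Calabi invariant in three ways to the area-preserving $C^1$ diffeomorphisms of the closed disk. He proved that the extensions agree up to the boundary rotation number and that they are $C^1$ continuous. We give a short proof of this theorem. The angle function, averaged over one of its two variables, is an action function. Checking this takes a geometric series and Fubini's theorem, and no Hamiltonian flow. We also shorten the proof of Joly's result on $C^0$-rigid maps.
\end{abstract}

\tableofcontents

\section{Introduction}

We first fix the objects. Let $\D\subset\C$ be the closed unit disk, $\Ss^1$ its boundary and $\Delta$ the diagonal of $\D^2$. With $z=u+iv$, set
\[
\omega=\frac1\pi\,du\wedge dv,\qquad \lambda_0=\frac1{2\pi}(u\,dv-v\,du)=\frac1{2\pi}\im(\bar z\,dz).
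\]
We also regard $\omega$ as a probability measure. A \emph{Liouville form} is a smooth primitive of $\omega$, for instance $\lambda_0$. The $C^1$ diffeomorphisms of $\D$ preserving the form $\omega$ make up the group $\Diff$.

When $f\in\Diff$ is smooth and is the identity near $\Ss^1$, its Calabi invariant \cite{Cal} has three descriptions. It is the mean of an action function, and it is twice the mean of a Hamiltonian. By a theorem of Fathi \cite{Fat}, it is also the mean number of turns that two points make around each other during an isotopy from $\id$ to $f$.

Joly \cite{Jol} carried each description over to the whole group. Two of them depend on a lift $\tphi:\R\to\R$ of $f|_{\Ss^1}$. They live on the group $\tDiff$ of pairs $\ti f=(f,\tphi)$, which is the model of the universal cover used in \cite{Jol}. With the notation of Section~\ref{three}, the extensions are
\begin{gather*}
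\Cal_1(f)=\int_\D A_f\,\omega,\qquad
\tCal_2(\ti f)=\int_{\D^2\setminus\Delta}\Ang_{\ti f}(x,y)\,\omega(x)\omega(y),\\
\tCal_3(\ti f)=2\int_0^1\!\!\int_\D H_t\,\omega\,dt .
\end{gather*}
For $i=2,3$ one puts $\Cal_i(f)=\tCal_i(\ti f)+\Z\in\R/\Z$. Write $\ti\rho(\tphi)$ for the rotation number of $\tphi$. The main theorem of \cite{Jol} is the following.

\begin{theorem}[{\cite[Theorem 1.4]{Jol}}]\label{main}
The maps $\tCal_2$ and $\tCal_3$ are group morphisms, and every $\ti f=(f,\tphi)\in\tDiff$ satisfies
\[
\tCal_3(\ti f)=\tCal_2(\ti f)=\Cal_1(f)+\ti\rho(\tphi).
\]
All five maps $\Cal_1$, $\tCal_2$, $\Cal_2$, $\tCal_3$, $\Cal_3$ are continuous for the $C^1$ topology.
\end{theorem}

\begin{rem}
The factor $2$ in $\tCal_3$ is missing from the statement of \cite[Theorem 1.3]{Jol}, but it is present in the proofs there. It is needed: $H=\alpha(1-|z|^2)$ has mean $\alpha/2$ and generates the rotation by $\alpha$ turns.
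\end{rem}

The compactly supported case has several proofs. Gambaudo and Ghys \cite{GG} gave two, one of which relies on Banyaga's simplicity theorem. The shortest we know is Shelukhin's \cite{She}, which he presents as a complex-variable version of Fathi's. It computes the angle from a Hamiltonian vector field and applies the Cauchy--Pompeiu formula. Bechara Senior \cite{Bec} used intersection numbers in $\D\times[0,1]$ to show that the asymptotic action of a point is the mean of its asymptotic angles with the other points. Related identities between action and winding appear in \cite[\S3.2.4]{AS} and \cite[Theorem 2.12]{ACPS}.

On the closed disk, Joly adapts Shelukhin's computation, and then compares the Hamiltonian with the action by differentiating along the flow. Three further arguments are involved. The integrability of the angle comes from a blow-up of the diagonal. The normalization of the action uses Poincar\'e's classification and the ergodic decomposition. Continuity is obtained from trigonometric estimates on the angle.

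The proofs in \cite{She,Bec,Jol} all pass from the angle to the action through a Hamiltonian isotopy, whose existence for a $C^1$ map is not obvious. We go directly. Instead of letting time vary, we move one of the two points and average over the other.

\begin{theorem}\label{key}
Let $\ti f=(f,\tphi)\in\tDiff$. Then $\Ang_{\ti f}$ is integrable on $\D^2\setminus\Delta$, and
\[
a(x)=\int_\D\Ang_{\ti f}(x,y)\,\omega(y)
\]
defines a $C^1$ function on $\D$ such that
\[
da=f^*\lambda_0-\lambda_0\qquad\text{and}\qquad a(\e^{2\pi is})=\tphi(s)-s\quad(s\in\R).
\]
\end{theorem}

This one statement gives the integrability, the normalization of the action, the relation with the rotation number and the continuity. Neither the Cauchy--Pompeiu formula nor the three arguments above are needed.

The function $a$ is the action as normalized in \cite{ABHS}, and Theorem~\ref{key} is an exact, finite-time form of Bechara Senior's identity. For smooth Hamiltonian isotopies it could also be extracted from Shelukhin's computation by leaving one variable free. Our contribution is the direct proof. Its only input, Lemma~\ref{newton}, is classical.

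We also recover Joly's rigidity theorem.

\begin{theorem}[{\cite[Theorems 1.6 and 5.1]{Jol}}]\label{rigid}
Let $f\in\Diff$. If $f^{q_n}\to\id$ uniformly for some sequence of nonzero integers $q_n$, then $\Cal_1(f)=0$.
\end{theorem}

\textbf{Organization.} Sections \ref{prelim} and \ref{three} contain the preliminaries and the definitions. Theorems \ref{key} and \ref{main} are proved in Section~\ref{proof}, and Theorem~\ref{rigid} in Section~\ref{rigidity}. The appendix shows that every element of $\tDiff$ has a Hamiltonian. This fact is taken as known in \cite{Jol}, and we need it only to know that $\tCal_3$ is defined everywhere.

\section{Preliminaries}\label{prelim}

\textbf{Lifts.} A pair $(f,\tphi)\in\tDiff$ consists of $f\in\Diff$ and a continuous map $\tphi:\R\to\R$ with $f(\e^{2\pi is})=\e^{2\pi i\tphi(s)}$. Pairs are composed componentwise. They converge when the maps $f$ converge in the $C^1$ sense and the lifts converge uniformly. The \emph{displacement} $\delta:\Ss^1\to\R$ is defined by $\delta(\e^{2\pi is})=\tphi(s)-s$.

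\medskip
\textbf{Rotation number.} By Poincar\'e's theorem \cite[Chapter 11]{KH}, there is a unique real number $\ti\rho(\tphi)$ such that
\begin{equation}\label{poincare}
|\tphi^n(s)-s-n\ti\rho(\tphi)|<1\qquad(s\in\R,\ n\in\Z).
\end{equation}
Hence $\ti\rho$ is a homogeneous quasi-morphism and $\ti\rho(\tphi+k)=\ti\rho(\tphi)+k$ for $k\in\Z$. It is continuous, as the uniform limit of the maps $\tphi\mapsto\tphi^n(0)/n$. For $n\ge1$ we have $\tphi^n(s)-s=\sum_{k=0}^{n-1}\delta(f^k(\e^{2\pi is}))$. So integrating \eqref{poincare} against any $f$-invariant probability measure $\mu$ on $\Ss^1$ and letting $n\to\infty$ gives
\begin{equation}\label{rho}
\int_{\Ss^1}\delta\,d\mu=\ti\rho(\tphi).
\end{equation}

\medskip
\textbf{Angle forms.} For $y\in\D$, let
\[
\eta_y=\frac1{2\pi}\im\frac{dz}{z-y}.
\]
The integral of $\eta_y$ along a path counts the turns that the path makes around $y$. The next lemma is the planar version of Newton's shell theorem. It says that the average of these forms is $\lambda_0$.

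\begin{lem}\label{newton}
At every point $z\in\D$,
\[
\int_\D|\eta_y|\,\omega(y)\le1\qquad\text{and}\qquad\int_\D\eta_y\,\omega(y)=\lambda_0 .
\]
\end{lem}

\begin{proof}
The disk $\D$ lies within distance $2$ of $z$, so polar coordinates centered at $z$ give $\int_\D|z-y|^{-1}\omega(y)\le4$. This proves the bound. By the geometric series, the mean of $1/(z-y)$ over the circle $|y|=r$ is $1/z$ if $r<|z|$ and $0$ if $r>|z|$. The disk $\{|y|<|z|\}$ has measure $|z|^2$, so $\int_\D(z-y)^{-1}\omega(y)=\bar z$.
\end{proof}

A $C^1$ path $\gamma$ in $\D$ has an image of measure zero. Fubini's theorem therefore yields
\begin{equation}\label{path}
\int_\D\Big|\int_\gamma\eta_y\Big|\,\omega(y)\le\operatorname{length}(\gamma),\qquad
\int_\D\Big(\int_\gamma\eta_y\Big)\,\omega(y)=\int_\gamma\lambda_0 .
\end{equation}

\section{The three extensions}\label{three}

Fix $\ti f=(f,\tphi)\in\tDiff$. That the three numbers in the introduction make sense and are independent of all choices will come out of Section~\ref{proof}.

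\subsection{Action function}

Choose a Liouville form $\lambda$ and an $f$-invariant probability measure $\mu$ on $\Ss^1$. The \emph{action function} $A_f$ is the $C^1$ function on $\D$ such that
\begin{equation}\label{action}
dA_f=f^*\lambda-\lambda,\qquad\int_{\Ss^1}A_f\,d\mu=0 .
\end{equation}
There is at most one such function.

\subsection{Angle function}

An \emph{isotopy for $\ti f$} is a continuous path $(f_t)_{t\in[0,1]}$ of homeomorphisms of $\D$ from $\id$ to $f$ whose restriction to $\Ss^1$ lifts to a path from $\id_\R$ to $\tphi$. One always exists. Indeed, join $\id$ to the map $r\e^{2\pi is}\mapsto r\e^{2\pi i\tphi(s)}$ by interpolating linearly between $s$ and $\tphi(s)$, and join that map to $f$ by Alexander's trick.

For $x\ne y$, let $2\pi\Ang_{\ti f}(x,y)$ be the variation of the argument of $f_t(x)-f_t(y)$ over $t\in[0,1]$. Then $\Ang_{\ti f}$ is continuous on $\D^2\setminus\Delta$, and
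\begin{equation}\label{arg}
2\pi\Ang_{\ti f}(x,y)\ \text{ is an argument of }\ \frac{f(x)-f(y)}{x-y}.
\end{equation}

If $x\in\Ss^1$ and $y\in\D\setminus\{x\}$, then $1-y/x$ has positive real part. Let $2\pi b(x,y)$ be its argument in $(-\pi/2,\pi/2)$. The factorization $f_t(x)-f_t(y)=f_t(x)\,\big(1-f_t(y)/f_t(x)\big)$ gives
\begin{equation}\label{boundary}
\Ang_{\ti f}(x,y)=\delta(x)+b(f(x),f(y))-b(x,y)\qquad(x\in\Ss^1).
\end{equation}

Since $\D^2\setminus\Delta$ is path connected, \eqref{arg} and \eqref{boundary} determine the continuous function $\Ang_{\ti f}$. So it does not depend on the isotopy. Concatenating isotopies, we get
\begin{equation}\label{cocycle}
\Ang_{\ti f\ti g}(x,y)=\Ang_{\ti g}(x,y)+\Ang_{\ti f}(g(x),g(y)).
\end{equation}

\subsection{Hamiltonian function}

Let $(H_t)_{t\in[0,1]}$ be $C^1$ functions on $\D$ vanishing on $\Ss^1$, and define $X_t$ by $\omega(X_t,\cdot)=dH_t$. We call $H$ a \emph{Hamiltonian for $\ti f$} if $(t,z)\mapsto X_t(z)$ is bounded and Borel, and some isotopy $(f_t)$ for $\ti f$, made of area-preserving maps, satisfies
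\[
f_t(z)=z+\int_0^tX_\tau(f_\tau(z))\,d\tau\qquad(t\in[0,1],\ z\in\D).
\]
The definition includes smooth Hamiltonians with their flows. It is wider because the time-one map of a smooth Hamiltonian is smooth, whereas $f$ is only $C^1$. We prove Theorem~\ref{main} for every $H$ in this class, so it also holds under any stricter regularity convention.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Equality between $\tCal_2$ and $\Cal_1+\ti\rho$}

\begin{proof}[Proof of Theorem \ref{key}]
First let $x\in\Ss^1$. The function $b(x,\cdot)$ is bounded and changes sign under the reflection in the line $\R x$, so its mean is zero. The same holds for $b(f(x),\cdot)$, and hence for $b(f(x),f(\cdot))$, because $f$ preserves $\omega$. Thus \eqref{boundary} gives $a(x)=\delta(x)$.

Next let $\gamma$ be the segment from $x'$ to $x$, where $x',x\in\D$ are arbitrary. For $y$ outside $\gamma$, following the argument in \eqref{arg} along $\gamma$ gives
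\begin{equation}\label{move}
\Ang_{\ti f}(x,y)-\Ang_{\ti f}(x',y)=\int_{f\circ\gamma}\eta_{f(y)}-\int_\gamma\eta_y .
\end{equation}
By \eqref{path} and the invariance of $\omega$, the right side is integrable in $y$, with $L^1$ norm at most $2\|Df\|_\infty+2$. Taking $x'=1$, we see that $\Ang_{\ti f}(x,\cdot)$ is bounded in $L^1$ uniformly in $x$. So $a$ is defined everywhere and $\Ang_{\ti f}$ is integrable. Integrating \eqref{move} in $y$, again by \eqref{path} and invariance, we obtain
\begin{equation}\label{segment}
a(x)-a(x')=\int_{f\circ\gamma}\lambda_0-\int_\gamma\lambda_0=\int_\gamma(f^*\lambda_0-\lambda_0).
\end{equation}
The form $f^*\lambda_0-\lambda_0$ is continuous, so $a$ is $C^1$ and has this form as its differential.
\end{proof}

Now write $\lambda=\lambda_0+dw$. By Theorem~\ref{key}, \eqref{rho} and the invariance of $\mu$, the function
\[
A_f=a-\ti\rho(\tphi)+w\circ f-w
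\]
satisfies \eqref{action}. The term $w\circ f-w$ has mean zero for $\omega$, and therefore
\begin{equation}\label{12}
\Cal_1(f)=\int_\D a\,\omega-\ti\rho(\tphi)=\tCal_2(\ti f)-\ti\rho(\tphi).
\end{equation}
In particular $\Cal_1$ depends on neither $\lambda$ nor $\mu$, and $\tCal_2(\ti f)$ modulo $\Z$ depends only on $f$. Integrating \eqref{cocycle} shows that $\tCal_2$ is a morphism.

\subsection{Equality between $\tCal_2$ and $\tCal_3$}

We begin as in \cite{She}, but integrate first in the variable on which the vector field does not depend. Let $H$ be a Hamiltonian for $\ti f$, and write $x_t=f_t(x)$, $y_t=f_t(y)$. Then
\begin{align*}
\Ang_{\ti f}(x,y)&=\frac1{2\pi}\int_0^1\im\frac{X_t(x_t)-X_t(y_t)}{x_t-y_t}\,dt\\
&=\int_0^1\Big(\eta_{y_t}(X_t)(x_t)+\eta_{x_t}(X_t)(y_t)\Big)\,dt .
\end{align*}
Each $f_t$ preserves $\omega$ and $X$ is bounded. So Lemma~\ref{newton} both justifies Fubini's theorem and evaluates each of the two terms:
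\[
\tCal_2(\ti f)=2\int_0^1\!\!\int_\D\lambda_0(X_t)\,\omega\,dt .
\]
Finally, we have the standard identity
\[
\lambda_0(X_t)\,\omega=\lambda_0\wedge dH_t=H_t\,\omega-d(H_t\lambda_0).
\]
As $H_t$ vanishes on $\Ss^1$, Stokes' theorem gives $\tCal_2(\ti f)=2\int_0^1\int_\D H_t\,\omega\,dt$. Hence $\tCal_3$ is independent of $H$ and equals $\tCal_2$. From now on we write $\tCal$ for both.

\subsection{Continuity}

Since $a(1)=\tphi(0)$, formula \eqref{segment} with $x'=1$ gives
\[
\tCal(\ti f)=\tphi(0)+\int_\D\Big(\int_{[1,x]}(f^*\lambda_0-\lambda_0)\Big)\,\omega(x),
\qquad f^*\lambda_0=\frac1{2\pi}\im(\bar f\,df).
\]
This expression is continuous in $(f,\tphi)$ for the $C^1$ topology. If $f_n\to f$ in $\Diff$, we can choose lifts with $\tphi_n\to\tphi$ uniformly. So $\Cal_2=\Cal_3$ is continuous, and so is $\Cal_1=\tCal-\ti\rho$. Theorem~\ref{main} is proved.\qed

\medskip
The consequences drawn in \cite{Jol} follow as they do there.

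\begin{coro}
The map $\Cal_1$ is a homogeneous quasi-morphism which extends the Calabi invariant and vanishes on $C^1$ limits of finite order elements of $\Diff$. Neither $\Diff$ nor $\tDiff$ is perfect.
\end{coro}

\begin{proof}
By \eqref{12}, $\Cal_1$ is a morphism minus a homogeneous quasi-morphism. It thus vanishes on elements of finite order, and on their limits by continuity. If $f$ is the identity near $\Ss^1$, then $A_f$ vanishes near $\Ss^1$, so $\Cal_1(f)$ is the usual invariant. The rotation by $\alpha$ turns, with lift $s\mapsto s+\alpha$, has constant angle function $\alpha$. So $\tCal$ and $\Cal_2$ map onto the abelian groups $\R$ and $\R/\Z$.
\end{proof}

\section{Computation of $\Cal_1$ for $C^0$-rigid maps}\label{rigidity}

We keep Joly's observation that, away from the diagonal, the angle function of a map close to $\id$ is nearly constant. Birkhoff's theorem replaces his estimates near the diagonal.

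\begin{proof}[Proof of Theorem \ref{rigid}]
The maps $f^q$ and $f^{-q}$ are at the same uniform distance from $\id$, so we may take $q_n>0$. If $(q_n)$ has a bounded subsequence, then $f$ has finite order and $\Cal_1(f)=0$. Assume therefore that $q_n\to\infty$.

Choose a lift $\ti f=(f,\tphi)$ and put $W_n=\Ang_{\ti f^{q_n}}$. By \eqref{cocycle}, $W_n$ is a Birkhoff sum of the integrable function $\Ang_{\ti f}$ under $f\times f$. So $W_n/q_n$ converges almost everywhere to a function whose integral is $\tCal(\ti f)$.

Fix $(x,y)$ and join it to $(1,0)$ by a path in $\D^2\setminus\Delta$. On this compact path, the quotient in \eqref{arg} for $f^{q_n}$ tends uniformly to $1$. For large $n$, the function $W_n$ thus omits the values $\frac12+\Z$ on the path, and $|W_n(x,y)-W_n(1,0)|<1$. Moreover $|W_n(1,0)-\tphi^{q_n}(0)|<\frac12$ by \eqref{boundary}. Hence $W_n(x,y)/q_n\to\ti\rho(\tphi)$ for every $(x,y)$. It follows that $\tCal(\ti f)=\ti\rho(\tphi)$, and \eqref{12} gives $\Cal_1(f)=0$.
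\end{proof}

\appendix
\section{Existence of Hamiltonian functions}

Nothing here is used in the comparisons of Section~\ref{proof}. The tools are standard: a generating function \cite[Chapter 9]{MS} near the boundary, and Alexander's trick inside.

\begin{prop}
Every $\ti f=(f,\tphi)\in\tDiff$ has a Hamiltonian, with an isotopy made of elements of $\Diff$.
\end{prop}

\begin{proof}
\emph{Near the boundary.} Write $z=\sqrt{1-p}\,\e^{2\pi is}$, so that $\omega=ds\wedge dp$. For small $p$, lift $f$ to a map $(s,p)\mapsto(S,P)$ with $S(s,0)=\tphi(s)$. On $\{p=0\}$ we have $P=0$ and $\partial P/\partial p=1/\tphi'>0$. So $(s,P)$ are $C^1$ coordinates on a strip $\{0\le P\le\epsilon\}$ with $\epsilon<1$.

In these coordinates, preservation of $\omega$ reads $\partial_sS=\partial_Pp$. The function $F(s,P)=\int_0^P(S(s,P')-s)\,dP'$ is therefore $1$-periodic in $s$ and satisfies
\[
p=P+F_s,\qquad S=s+F_P,\qquad F(s,0)=0 .
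\]
In particular $F$ is $C^2$. There are constants $0<c\le1$ and $C>0$ with $1+F_{sP}=\partial_Pp\ge c$ and $|F_s|\le CP$ on the strip.

Choose a smooth function $\chi(P)\in[0,1]$, equal to $1$ near $0$, supported in $[0,\epsilon)$, and with $|P\chi'(P)|\le c/(2C)$. This is possible because $\int_0^\epsilon dP/P=\infty$. Put $K=\chi F$. Then
\[
1+K_{sP}=(1-\chi)+\chi\,(1+F_{sP})+\chi'F_s\ge c/2 .
\]
For $t\in[0,1]$, the maps
\[
\Phi_t(s,P)=(s,\,P+tK_s),\qquad\Psi_t(s,P)=(s+tK_P,\,P)
\]
are thus $C^1$ diffeomorphisms of $\R/\Z\times[0,1)$. They are the identity for $P\ge\epsilon$ and have the same Jacobian $1+tK_{sP}>0$. So $g_t=\Psi_t\circ\Phi_t^{-1}$ defines an isotopy in $\Diff$. It starts at $\id$, its boundary lift ends at $\tphi$, and $g_1=f$ near $\Ss^1$.

Fix $(s,p)$ and write now $(S,P)=g_t(s,p)$. Differentiating $p=P+tK_s$ and $S=s+tK_P$ in $t$ gives
\[
(1+tK_{sP})\dot P=-K_s,\qquad\dot S=K_P+tK_{PP}\dot P .
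\]
At fixed $t$ we have $dS=(1+tK_{sP})\,ds+tK_{PP}\,dP$, and so $\dot S\,dP-\dot P\,dS=dK$. This says that $(g_t)$ is generated by $K\circ\Psi_t^{-1}$, which is $C^1$ and vanishes on $\Ss^1$.

\emph{Inside.} The map $h=g_1^{-1}\circ f$ is the identity near $\Ss^1$. Extend it to $\C$ by the identity, and set $h_0=\id$ and $h_t(z)=t\,h(z/t)$ for $0<t\le1$. These maps form an isotopy made of elements of $\Diff$ fixing $\Ss^1$ pointwise. For $t>0$ its velocity field is $Y(z/t)$, where $Y=E-h_*E$ and $E(z)=z$. The field $Y$ is continuous and compactly supported, hence bounded.

Let $A$ be the action function of $h^{-1}$ for $\lambda_0$. It vanishes near $\Ss^1$, and we extend it by $0$. Since $\omega(E,\cdot)=2\lambda_0$,
\[
\omega(Y,\cdot)=2\lambda_0-2(h^{-1})^*\lambda_0=-2\,dA .
\]
So $(h_t)$ is generated by the functions $z\mapsto-2tA(z/t)$, taken to be $0$ at $t=0$. They are $C^1$ and vanish on $\Ss^1$.

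Following $(h_t)$ and then $(g_t\circ h)$ gives the required isotopy for $\ti f$.
\end{proof}

\end{document}
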